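\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\len}{\operatorname{len}}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\E}{\mathbb E}
\title{Bounded-degree Euclidean spanning trees below the $3/2$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every finite set in a Euclidean space of any dimension has a spanning tree of
maximum degree three whose length is at most $1.475$ times that of a minimum
spanning tree. The best previous factor was $1.514$, and the reduction behind
the previous bounds cannot give less than $3/2$. For degree four we prove the
factor $1.416$. For every degree bound of at least five we show that the
optimal dimension-free factor is exactly $\sqrt2$.
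\end{abstract}

\section{Introduction}

For a finite set $X$ in a Euclidean space, let $\MST(X)$ be the length of a
minimum spanning tree, and let $\MST_K(X)$ be the least length of a spanning
tree of maximum degree at most $K$. Let $\tau_K$ be the supremum of
$\MST_K(X)/\MST(X)$ over all $X$ with at least two points, in all dimensions.

\paragraph{Previous results.}
Papadimitriou and Vazirani \cite{PV} asked whether Euclidean geometry allows a
factor better than the metric bound $2$. Khuller, Raghavachari and Young
\cite{KRY} proved $\tau_3\le5/3$. Chan \cite{Chan} improved this to
$2\sqrt6/3<1.633$, and Zbarsky \cite{Z} to $1.559$. The best bound so far is
$\tau_3\le1.514$, due to Han, Ismailescu and Kim \cite{HIK}. The best lower
bound is Zbarsky's $\tau_3>1.447$. For $K\ge4$ we know of no earlier
dimension-free upper bound other than $\tau_K\le\tau_3$.

All four upper bounds replace the star joining a vertex to its children by a
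path that starts at that vertex. A vertex at $0$ with children at $\pm1$ shows
that the constant in this replacement is at least $3/2$.

\paragraph{New results.}
\begin{theorem}\label{main}
Every finite set $X$ in any Euclidean space satisfies
$\MST_3(X)\le\frac{59}{40}\MST(X)$. Hence $1.447<\tau_3\le1.475$.
\end{theorem}

\begin{theorem}\label{higher}
We have $\sqrt2\le\tau_4\le1.416$, and $\tau_K=\sqrt2$ for every $K\ge5$.
\end{theorem}

The exact value of $\tau_3$ remains open. So does the best constant for
replacing a star by a rooted path, which our proof does not use.

\paragraph{Method.}
We remove a star of leaves from the tree and represent it by one virtual leaf,
placed in one more dimension. The star is later rebuilt as a random binary
forest in which points near the centre have more children. This requires some
leaves to have degree three, which is costly for a leaf that stands for a whole
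subtree. We therefore prove a randomized statement that limits how often this
happens.

From now on points are labelled and may coincide. Until
Section~\ref{sec:higher}, put
\[
c=1.475,\qquad \theta=c-1=0.475 .
\]

\begin{proposition}\label{strong}
Let $T$ be any tree whose vertices are points of a Euclidean space. There is a
random tree $U$ on the same vertices, of maximum degree at most three, such
that $\E\len U\le c\len T$ and
\[
\Pr(\deg_U a=3)\le\theta\quad\text{for every leaf $a$ of $T$.}
\]
\end{proposition}

Theorem~\ref{main} follows by taking $T$ to be a minimum spanning tree.

The proof uses several known ideas. Moving an edge from a vertex to a neighbour
is the adoption operation of Fekete et al.\ \cite{F}. Letting the edge that
enters a subtree avoid its root appears in Chan's planar construction
\cite{Chan}. The Cauchy--Schwarz step in Lemma~\ref{tree} is Young's
weighted-distance inequality \cite{Y}, also used in \cite{Z,HIK}; we keep the
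centroid term that is discarded there.

\section{Tools}

\paragraph{Splicing.}
To \emph{splice} a new point $p$ at a vertex $x$ of a tree, replace an edge
$xy$ by $xp$ and $py$. The length grows by at most $2|p-x|$, the point $p$ gets
degree two, and no other degree changes. If $x$ is the only vertex, just add
the edge $xp$.

\paragraph{Lifting.}
Let $Z$ be a random point, with finitely many values, in a Euclidean space $H$.
Its \emph{lift} is the point $z=(\E Z,\sigma)\in H\oplus\mathbb R$, where
$\sigma^2=\E|Z-\E Z|^2$. For every $x\in H$,
\begin{equation}\label{lift}
\E|x-Z|\le\sqrt{\E|x-Z|^2}=|x-z|.
\end{equation}
Thus replacing an edge $xz$ by an edge from $x$ to a point distributed as $Z$
does not increase the expected length.

\paragraph{Balanced words.}
Let $\pi$ be a probability vector. A \emph{balanced word} of length $\nu$ is
obtained as follows. Cut $[0,\nu)$ into half-open intervals of lengths
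$\nu\pi_j$ and take $\xi$ uniform in $[0,1)$. Record which intervals contain
$\xi,\xi+1,\dots,\xi+\nu-1$, and shuffle these $\nu$ letters uniformly. Every
letter has law $\pi$. The symbol $j$ occurs $\lfloor\nu\pi_j\rfloor$ or
$\lceil\nu\pi_j\rceil$ times, with mean $\nu\pi_j$.

\begin{lemma}\label{word}
Let $\nu\ge2$ and $\pi_j\le c/(\nu-1+\theta)$ for all $j$. Choose a random
length that is at most $\nu$ and equals $\nu$ with probability at most
$\theta$. Then draw a balanced word of that length. No symbol occurs more than
twice, and each symbol occurs twice with probability at most $\theta$.
\end{lemma}
\begin{proof}
Put $p=c/(\nu-1+\theta)$. Then $1\le(\nu-1)p\le\nu p\le2$. This gives the first
claim. It also bounds the probability of two occurrences by
$(1-\theta)((\nu-1)p-1)+\theta(\nu p-1)=\theta$.
\end{proof}

For points $a_1,\dots,a_k$ and a probability vector $\pi$ on them, we always
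write
\[
d_j=|a_j|,\quad S=\sum_jd_j,\quad \bar d=\frac Sk,\quad
A=\sum_j\pi_jd_j,\quad B=\sum_j\pi_jd_j^2,\quad
m=\Bigl|\sum_j\pi_ja_j\Bigr|.
\]
Note that $m\le A\le\sqrt B$ and that
\begin{equation}\label{var}
\sum_{i<j}\pi_i\pi_j|a_i-a_j|^2=B-m^2 .
\end{equation}

\begin{lemma}\label{tree}
Let $k\ge2$ and let all $\pi_j$ be positive. Let $x_1,\dots,x_k$ be random
nonnegative integers with sum $k-1$ and $\E x_j=(k-1)\pi_j$. Given these,
choose uniformly a rooted tree $G$ on $a_1,\dots,a_k$ in which $a_j$ has $x_j$
children.
\begin{enumerate}
\item[(a)] The root has law $\pi$. For a uniformly random edge, the parent end
has law $\pi$, and the child end has expected norm $(S-A)/(k-1)$.
\item[(b)] $(\E\len G)^2\le\bigl(\sum_j\pi_j^{-1}+k^2-2k\bigr)(B-m^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the $x_j$. Attach an extra vertex $0$ to the root and put $x_0=0$.
This gives a uniform tree on $\{0,\dots,k\}$ with degrees $x_j+1$. By the
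Pr\"ufer code there are $(k-1)!/\prod_lx_l!$ such trees (see \cite{Moon}).

Suppose $x_i+x_j>0$. Contracting the edge $ij$ shows that the number of these
trees containing it is
\[
\binom{x_i+x_j}{x_i}\frac{(k-2)!}{(x_i+x_j-1)!\prod_{l\ne i,j}x_l!}.
\]
So $ij$ is an edge with probability $(x_i+x_j)/(k-1)$. This formula also holds
when $x_i+x_j=0$.

Now average over the $x_j$. The root has law $\pi$, and $a_ia_j$ is an edge
with probability $\pi_i+\pi_j$. The point $a_j$ is the parent end of $x_j$
edges. It is the child end of one edge unless it is the root. Hence the two
ends of a random edge equal $a_j$ with probabilities $\pi_j$ and
$(1-\pi_j)/(k-1)$. This proves (a).

For (b), Cauchy--Schwarz and \eqref{var} give
\[
\Bigl(\sum_{i<j}(\pi_i+\pi_j)|a_i-a_j|\Bigr)^2
\le(B-m^2)\sum_{i<j}\frac{(\pi_i+\pi_j)^2}{\pi_i\pi_j}.
\]
The last sum equals $\sum_j(1-\pi_j)/\pi_j+k(k-1)$.
\end{proof}

\paragraph{Capped weights.}
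We will take $\pi_j$ proportional to $1/d_j$, subject to a cap. Suppose that
all $d_j>0$, and fix $Y>1$. By continuity we can rescale the configuration so
that the numbers $y_j=\min(Y,1/d_j)$ have mean one. Put $\pi_j=y_j/k$ and
$e_j=1/y_j-d_j\ge0$. Let $n$ be the number of indices with $e_j>0$. These
indices have $y_j=Y$, so $nY<k$. Define
\[
u=\frac1k\sum_j\frac1{y_j}-1,\qquad e=\frac1k\sum_je_j,\qquad
f=\frac1k\sum_je_j^2,\qquad \zeta=\frac{n(Y-1)}{k-nY},\qquad
s=\sqrt{\frac{2k}{k-1}} .
\]
Substituting $d_j=1/y_j-e_j$ gives
\begin{equation}\label{moments}
\bar d=1+u-e,\qquad A=1-Ye,\qquad B=1+u-2e+Yf .
\end{equation}

\begin{lemma}\label{cap}
Suppose that $\min_jd_j\ge r\max_jd_j$, where $r>0$. With the capped weights,
\begin{equation}\label{capbounds}
u\ge(1-1/Y)\zeta,\qquad\text{and every positive $e_j$ is at most}\quad
\gamma:=1/Y-r(1+\zeta).
\end{equation}
Moreover, the tree $G$ of Lemma~\ref{tree} satisfies
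\begin{equation}\label{edge}
\frac{\E\len G}{k-1}\le\frac s2\Bigl(1+\frac{ku}{2(k-1)}+B-m^2\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Over the $k-n$ indices with $e_j=0$, the mean of $y_j$ is
$(k-nY)/(k-n)=1/(1+\zeta)$. So the mean of $d_j=1/y_j$ over these indices is at
least $1+\zeta$. Hence $\min_jd_j\ge r(1+\zeta)$, which bounds $e_j$. Also
\[
u\ge\frac{n/Y+(k-n)(1+\zeta)}k-1=(1-1/Y)\zeta .
\]
Finally, $\sum_j\pi_j^{-1}=k^2(1+u)$. So Lemma~\ref{tree}(b) bounds the left
side of \eqref{edge} by $s\sqrt{(1+\frac{ku}{2(k-1)})(B-m^2)}$. Apply the
AM--GM inequality.
\end{proof}

\section{Proof of Proposition~\ref{strong}}

We use induction on the number of vertices, in all dimensions at once. If $T$
has at most four vertices, take $U=T$.

Otherwise let $v$ and $w$ be the second and third vertices of a path in $T$
with the most edges. The neighbours $a_1,\dots,a_k$ of $v$ other than $w$ are
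leaves. Place $v$ at the origin, order the leaves so that
$d_1\ge\dots\ge d_k$, and put $t=|w|$. We may rescale the configuration freely.

In each case below we form a tree $T'$, possibly random, with fewer vertices.
We take the random tree $U'$ that induction gives for $T'$. We then modify it,
using fresh randomness, to a tree $U$ on the vertices of $T$. The length bound
follows once we show that the \emph{excess}
\[
\Delta=\E(\len U-\len U')-c\,\E(\len T-\len T')
\]
is at most zero. Whenever $T'$ contains a lift $z$, it is a leaf of $T'$, so
$\Pr(\deg_{U'}z=3)\le\theta$.

The modifications change no degree outside $v,a_1,\dots,a_k$. Every other leaf
of $T$ remains a leaf of $T'$, with one exception noted in
Section~\ref{sec:three}. So degrees need to be checked only at
$v,a_1,\dots,a_k$.

\subsection{One leaf, or very unequal leaves}

Suppose $k=1$. Delete $a_1$, so that $v$ is a leaf of $T'$. Add the edge $va_1$
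to $U'$. If $v$ had degree three in $U'$, move one of those three edges from
$v$ to $a_1$. The expected added length is at most $(1+\theta)d_1=cd_1$, and
$a_1$ has degree at most two.

Suppose $k\ge2$ and $d_k\le\theta^2d_1$. Delete $a_k$, and with probability
$\theta$ delete $a_1$ as well. In $U'$, splice $a_k$ at $v$. If $a_1$ was
deleted, join it to $a_k$. Then $a_k$ has degree three with probability
$\theta$, and $a_1$ with probability at most $\theta$. The excess satisfies
\[
\Delta\le2d_k+\theta(d_1+d_k)-c(d_k+\theta d_1)=d_k-\theta^2d_1\le0 .
\]
So from now on $k\ge2$ and $d_k>rd_1$, where $r=\theta^2=0.225625$.

\subsection{Two leaves}

Scale so that $d_1=1+\delta$ and $d_2=1-\delta$. Put $L=|a_1-a_2|\le2$ and
$\pi=(\frac{1-\delta}2,\frac{1+\delta}2)$. Then $B=1-\delta^2$, and \eqref{var}
gives $m^2=(1-\delta^2)(1-L^2/4)\le1-L^2/4$.

\emph{First construction.} Delete $a_1,a_2$ and restore them as the path
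$v,a_2,a_1$. We can treat $v$ in two ways. We may delete it too and splice it
at $w$. Or we may keep it as a leaf of $T'$ and, when it has degree three in
$U'$, move one of those edges to $a_2$. Both ways respect the degree
conditions, and the better one has
$\Delta\le1-\delta+L-2c+\min((2-c)t,\theta)$. We may therefore assume
\begin{equation}\label{far}
L>1.95+\delta-\min(0.525\,t,\ 0.475).
\end{equation}

\emph{Second construction, for $t\le0.33$.} Here \eqref{far} gives
$\delta^2<0.05$ and $m<0.46$. Choose one of the two leaves with law $\pi$ and
hang it on $w$ in $T'$. Delete $v$ and the other leaf. To restore them, splice
$v$ at $w$ and join the deleted leaf to $v$. That last edge has expected length
$1+\delta^2$, so
\[
\Delta\le1+\delta^2+c\sqrt{1-\delta^2+t^2+2tm}+0.525\,t-2.95 .
\]
Increase $t$ to $0.33$ and $m$ to $0.46$. The resulting expression increases
with $\delta^2\in[0,0.05]$. Hence
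$\Delta\le1.05+c\sqrt{1.3625}+0.17325-2.95<0$.

\emph{Third construction, for $t\ge0.33$.} Let $Z$ equal $v$ with probability
$1/2$, and otherwise let it be a leaf with law $\pi$. Replace $v,a_1,a_2$ by
the lift $z$ of $Z$, hung on $w$. To restore them, use the edges $va_1,va_2$
and distribute the edges of $U'$ at $z$ as follows. If there is one edge, send
it to $Z$. If there are two or three, send a uniformly chosen one to $v$, and
each of the others to a leaf with law $\pi$. All degrees are at most three, and
a leaf has degree three only if $z$ did.

If $\deg z\le2$, then by \eqref{lift} the redistribution costs nothing in
expectation. Suppose $\deg z=3$, and let $\mu\ge m$. For an edge $xz$ put
\[
p_1=|x|,\qquad p_2=\Bigl(\sum_j\pi_j|x-a_j|^2\Bigr)^{1/2}.
\]
The expected length of this edge grows by at most one third of
\[
p_1+2p_2-3\sqrt{(p_1^2+p_2^2)/2}
=\tfrac12D-\tfrac32\bigl(\sqrt{R^2+D^2}-R\bigr),
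\qquad D=p_2-p_1,\quad R=p_2+p_1 .
\]
This is at most zero if $D\le0$. If $D>0$, then $D\le R$ gives
$\sqrt{R^2+D^2}-R\ge0.4D^2/R$. Also $DR=p_2^2-p_1^2\le1+2p_1m\le1+R\mu$, so
$1/R\ge D-\mu$. The three edges together therefore grow in expectation by at
most
\[
\psi(\mu)=\max_{D\ge0}\bigl(\tfrac12D-0.6D^2(D-\mu)\bigr).
\]
The maximum is attained at $D=(\mu+\sqrt{\mu^2+2.5})/3$. Since
$|z-w|^2\le t^2+t\mu+\frac12$, we obtain
\[
\Delta\le\theta\psi(\mu)+c\Bigl(\sqrt{t^2+t\mu+\tfrac12}-t\Bigr)-0.95 .
\]
The middle term decreases with $t$. On each interval below, \eqref{far}
supplies the stated $\mu$, and we bound the middle term at the left endpoint.
\begin{center}
\begin{tabular}{ccccc}\toprule
$t$&$\mu$&$\psi(\mu)\le$&middle term $\le$&$\Delta\le$\\\midrule
$[0.33,0.39]$&$0.49$&$0.289$&$0.809$&$-0.003$\\
$[0.39,0.5]$&$0.54$&$0.305$&$0.795$&$-0.010$\\
$[0.5,0.7]$&$0.62$&$0.332$&$0.782$&$-0.010$\\
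$[0.7,\infty)$&$0.68$&$0.355$&$0.754$&$-0.027$\\\bottomrule
\end{tabular}
\end{center}

\subsection{Three leaves}\label{sec:three}

Let $\pi$ be a law on $\{a_2,a_3\}$ with both weights at most
$0.59<c/(2+\theta)$, and let $z$ be its lift. The \emph{star construction}
replaces $v,a_1,a_2,a_3$ by $z$, hung on $w$. It restores the three edges at
$v$, and sends the edges of $U'$ at $z$ to the letters of a balanced word of
length $\deg z$. Lemma~\ref{word} with $\nu=3$ gives the degree conditions. By
\eqref{lift},
\[
\Delta\le c\bigl(\sqrt{B+t^2+2tm}-t\bigr)-\theta S .
\]
The right side is nonincreasing in $t$, because $m^2\le B$.

Put $\rho=d_3/d_2$. If $\rho\le0.8$, take $(\pi_2,\pi_3)=(0.41,0.59)$. Then
\[
\Delta/d_2\le c\sqrt{0.41+0.59\rho^2}-\theta(2+\rho).
\]
This function of $\rho$ is convex, and it is negative at $0$ and at $0.8$.

If $\rho>0.8$, take $\pi_2=\pi_3=1/2$ and scale so that $B=1$. Then
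$d_1\ge d_2\ge1$ and $d_2+d_3\ge1.987$. Also $S\ge2d_2+d_3\ge3$, the last
inequality being equivalent to $(7\rho-1)(1-\rho)\ge0$. There are three cases.
\begin{itemize}
\item If $m\le0.7$ and $t\ge0.13$, the star construction has
$\Delta\le c(\sqrt{1.1989}-0.13)-1.425<0$.

\item If $m\ge0.7$, replace only $a_2,a_3$ by $z$, hung on $v$. Restore them
with the edge $a_2a_3$, and distribute the edges at $z$ by a balanced word as
above. Since $|z|=1$,
\[
\Delta\le2\sqrt{1-m^2}-c(d_2+d_3-1)\le1.429-1.455<0 .
\]

\item If $t\le0.13$, hang $a_2,a_3$ on $w$ and delete $v,a_1$. Then splice $v$
at $w$ and join $a_1$ to $v$. We get $\Delta\le d_1+2t-c(d_1-t)<0$. If $w$ was
a leaf of $T$, it is not a leaf of $T'$. But then $T'$ has only three vertices,
so $w$ never has degree three.
\end{itemize}

\subsection{At least four leaves}

Use the capped weights with $Y=ck/(k-1+\theta)$, and let $z$ be the lift of a
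leaf with law $\pi$. Form $T'$ by replacing $v,a_1,\dots,a_k$ by $z$, hung on
$w$.

Given $U'$, draw a balanced word of length $k$ if $\deg z=3$, and of length
$k-1$ otherwise. Let $x_j$ count the occurrences of $j$ among the first $k-1$
letters, and draw $G$ as in Lemma~\ref{tree}. We use one of two constructions,
indexed by the number $h$ of edges that are added from $v$ to the forest.

\begin{description}
\item[$h=3$.] Delete two distinct edges of $G$, chosen uniformly and in random
order. Join $v$ to the roots of the three resulting trees. Send the edges of
$U'$ at $z$, in turn, to the parent ends of the two deleted edges and to the
$k$th letter of the word.

\item[$h=1$.] Splice $v$ at $w$ in $U'$, and root the result at $v$. Delete one
uniformly random edge of $G$, and join $v$ to its child end. Send the parent
edge of $z$ to the root of $G$. Send the child edges of $z$, in turn, to the
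parent end of the deleted edge and to the $k$th letter of the word.
\end{description}

For $h=3$ we have replaced the vertex $z$ by a tree, so $U$ is a tree. For
$h=1$, one component of the forest is joined to $v$, and the other to the
former parent of $z$. The subtrees formerly below $z$ hang from these
components. So $U$ is connected, and by counting edges it is a tree.

In both constructions $v$ has degree three. The degree of $a_j$ is at most one
plus the number of occurrences of $j$ in the word. Lemma~\ref{word} with
$\nu=k$ therefore gives the degree conditions.

Conditionally on $U'$, every edge at $z$ is sent to a point with law $\pi$, so
\eqref{lift} applies. Put
\[
(\ell,\eta)=\Bigl(k-2,\ \frac{-1}{k-1}\Bigr)\ \text{ if }h=1,\qquad
(\ell,\eta)=\Bigl(k-3,\ \frac{k-3}{k-1}\Bigr)\ \text{ if }h=3 .
\]
We keep $\ell$ edges of $G$. By Lemma~\ref{tree}(a), the $h$ edges from $v$ to
the forest have expected total length $(h-\eta)\bar d+\eta A$. With
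$\beta=ck-h+\eta$, the excess is thus at most
\begin{equation}\label{excess}
\Delta_h(t)=\ell\,\frac{\E\len G}{k-1}+\eta A-\beta\bar d
+c\sqrt{B+t^2+2tm}+(3-h-c)t .
\end{equation}
The function $\Delta_1$ is increasing, and $\Delta_3$ is nonincreasing. So it
suffices to find one $t_0\ge0$ at which both are at most zero. We then use
$h=1$ if $t\le t_0$, and $h=3$ otherwise.

\paragraph{Eliminating the geometry.}
Fix $t_0$ and a number $\alpha\ge\ell s$. Put $\lambda=\sqrt{1+t_0^2}$ and
$g=c/\lambda$. In \eqref{excess}, apply \eqref{edge} and the two elementary
bounds
\[
c\sqrt{B+t_0^2+2t_0m}\le c\lambda+\frac g2(B-1+2t_0m),\qquad
gt_0m-\frac\alpha2m^2\le\frac{g^2t_0^2}{2\alpha}.
\]
Substituting \eqref{moments} then gives $\Delta_h(t_0)\le\Phi-Nu+Qe+Pf$, where
\begin{gather*}
\Phi=\alpha+h-ck+c\lambda+(3-h-c)t_0+\frac{g^2t_0^2}{2\alpha},\qquad
W=\frac{\alpha+g}2,\\
N=\beta-W-\frac{\alpha k}{4(k-1)},\qquad Q=\beta-2W-\eta Y,\qquad P=WY .
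\end{gather*}
All choices below have $N>0$. By \eqref{capbounds} and the convexity of
$x\mapsto Px^2+Qx$,
\begin{equation}\label{Psi}
\Delta_h(t_0)\le\Psi_h:=\Phi+\frac nk\max(0,\,P\gamma^2+Q\gamma)
-N\Bigl(1-\frac1Y\Bigr)\zeta .
\end{equation}
Once $t_0$ and $\alpha$ are chosen, $\Psi_h$ depends only on the integers $k$
and $n$. Recall that $nY<k$, and that $\gamma>0$ if $n>0$.

\paragraph{The range $4\le k\le8$.}
The last two conditions give $n\le1,2,3,3,4$ for $k=4,5,6,7,8$, respectively.
Take $\alpha=\ell s$. For every possible pair $(k,n)$, the table gives a value
of $t_0$ and lower bounds for $(-\Psi_1,-\Psi_3)$, obtained by substitution in
\eqref{Psi}.
\begin{center}\small
\begin{tabular}{ccccccc}\toprule
$k$&$t_0$&$n=0$&$n=1$&$n=2$&$n=3$&$n=4$\\\midrule
4&$0.19$&$(.021,.022)$&$(.042,.139)$&&&\\
5&$0.212$&$(.002,.002)$&&&&\\
5&$0.183$&&$(.006,.043)$&$(.37,.42)$&&\\
6&$0.225$&$(.014,.011)$&&&&\\
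6&$0.183$&&$(.003,.002)$&$(.17,.22)$&$(1.2,1.1)$&\\
7&$0.225$&$(.050,.026)$&&&&\\
7&$0.2$&&$(.005,.010)$&$(.09,.15)$&$(.60,.66)$&\\
8&$0.2$&$(.114,.025)$&$(.034,.016)$&$(.06,.10)$&$(.36,.42)$&$(1.4,1.4)$\\
\bottomrule
\end{tabular}
\end{center}
All entries are positive, as required. We give details for the two closest
cases. For $(k,n)=(5,0)$ we have $\Psi_h=\Phi$, so $\Psi_1\approx-0.00264$ and
$\Psi_3\approx-0.00284$. For $(k,n)=(6,1)$ we have $Y=118/73$, $\zeta=9/64$ and
$\gamma\approx0.36129$, and
\begin{align*}
h=1:&\quad(\Phi,N,P,Q)\approx(-0.05197,\ 1.9671,\ 6.1810,\ 0.3256),
&\Psi_1&\approx-0.0034,\\
h=3:&\quad(\Phi,N,P,Q)\approx(0.03473,\ 2.0065,\ 4.9289,\ -0.6183),
&\Psi_3&\approx-0.0029 .
\end{align*}

\paragraph{The range $k\ge9$.}
Take $t_0=0.2$, and take $\alpha$ from the first row of the table below. In
both columns, $(k-1)\alpha^2-2k\ell^2$ is a polynomial in $k-9$ with
nonnegative coefficients, so $\alpha\ge\ell s$. Put
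\[
\gamma_0=\frac1Y-r=\frac1c-r-\frac{0.525}{ck}<0.453 .
\]
From this formula and $1.475+0.774/k\le Y\le1.567$ we get
\begin{equation}\label{Ybounds}
Y\gamma_0^2=(1-rY)\gamma_0\le0.302-\frac{0.309}k,\qquad
\frac{(Y-1)^2}Y\ge0.1529+\frac{0.418}k .
\end{equation}
The definitions give the bounds on $\Phi,W,N,Q$ in the table. Its last two rows
define $\Gamma$ and $J$.
\begin{center}
\begin{tabular}{rcc}\toprule
&$h=1$&$h=3$\\\midrule
$\alpha=$&$1.43k-2.37$&$1.44k-3.96$\\
$\Phi\le\bar\Phi=$&$0.244-0.045k$&$0.254-0.035k$\\
$W\le$&$0.715k-0.461$&$0.72k-1.256$\\
$N\ge$&$0.4025k-0.399$&$0.395k-0.285$\\
$Q\le\bar Q=$&$0.045k$&$0.035k-0.84$\\
$\Gamma=$&$0.237k-0.36$&$0.234k-0.91$\\
$J=$&$0.0615k+0.088$&$0.06k+0.108$\\\bottomrule
\end{tabular}
\end{center}
Multiplying out with \eqref{Ybounds} shows, for $k\ge9$, that
\[
P\gamma_0^2+\bar Q\gamma_0\le\Gamma,\qquad N(Y-1)^2/Y\ge J .
\]
Also $q:=\bar Q/P<0.05$, so $r/\gamma_0+r/(\gamma_0+q)>0.9$ whenever
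$\gamma_0+q>0$.

We have $\gamma=\gamma_0-r\zeta>0$. If $\gamma+q>0$, then
\[
P\gamma^2+\bar Q\gamma
=(P\gamma_0^2+\bar Q\gamma_0)\Bigl(1-\frac{r\zeta}{\gamma_0}\Bigr)
\Bigl(1-\frac{r\zeta}{\gamma_0+q}\Bigr)
\le\Gamma\exp(-0.9\zeta)\le\frac\Gamma{1+0.9\zeta}.
\]
If $\gamma+q\le0$, the left side is nonpositive, so the final bound still
holds.

Put $x=\zeta/(Y-1)$. Then $n/k=x/(1+Yx)$, and $(1+Yx)(1+0.9\zeta)\ge1+1.9x$.
Hence
\[
\Psi_h\le\bar\Phi+\frac{\Gamma x}{1+1.9x}-Jx
\le\bar\Phi+\frac{(\sqrt\Gamma-\sqrt J)^2}{1.9},
\]
where the last step is AM--GM applied to $\Gamma/(1+1.9x)$ and $J(1+1.9x)$.

At $k=9$ the right side is less than $-0.01$ in both columns. The term
$(\Gamma+J-2\sqrt{\Gamma J})/1.9$ is convex in $k$, and its slope tends to a
limit below $0.031$. Its slope is therefore always below $0.031$. Since
$\bar\Phi$ has slope at most $-0.035$, we get $\Psi_1,\Psi_3<0$ for all
$k\ge9$.

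This completes the proof of Proposition~\ref{strong}, and hence of
Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{higher}}\label{sec:higher}

For the lower bound, take the origin and $n>K$ orthonormal vectors. The minimum
spanning tree has length $n$. A tree of maximum degree at most $K$ has length
at least $K+(n-K)\sqrt2$. Letting $n\to\infty$ gives $\tau_K\ge\sqrt2$.

For the upper bounds, let $(K,c)$ be $(4,1.416)$ or $(5,\sqrt2)$. We prove by
the same induction that for every tree $T$ there is a tree $U$ on its vertices
with the following properties: $\len U\le c\len T$, all degrees are at most
$K$, and the leaves of $T$ have degree at most three. We keep the earlier
notation. It suffices to give a random construction that always meets the
degree conditions and has $\Delta\le0$.

If $k\le K-3$, delete $a_1,\dots,a_k$ and rejoin them to $v$. If $k\ge2$ and
$d_k\le d_1/4$, delete $a_1,a_k$, splice $a_k$ at $v$, and join $a_1$ to $a_k$.
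Then $\Delta\le(3-c)d_k-(c-1)d_1\le0$. So assume $k>K-3$ and $d_k>d_1/4$.

\paragraph{A common estimate.}
For $k\ge3$, use the capped weights with $Y=2$ and $r=1/4$. Then
$\gamma\le1/4$ and $u\ge\zeta/2\ge n/(2k)$. Hence $e\le u/2$ and $f\le u/8$. By
\eqref{moments},
\[
\bar d\ge1,\qquad\sqrt B\le\tfrac12(1+B)\le\bar d-\tfrac38u .
\]
So \eqref{edge} gives $\E\len G/(k-1)\le s(\bar d-m^2/2)$. Now shrink the
configuration so that $\bar d=1$, keeping $\pi$. Then $A,B,m\le1$ and
$\E\len G/(k-1)\le s(1-m^2/2)$.

Draw $G$ from a balanced word of length $k-1$. Since $\pi_j\le2/k$, each vertex
has at most two children. For $2\le h\le k$, delete $h-1$ uniformly random
edges and join $v$ to the $h$ roots. Call the result $G_h$. The parent end of
each deleted edge is a \emph{free end}. It has law $\pi$, and all free ends can
receive a new edge without any $a_j$ exceeding degree three.

By Lemma~\ref{tree}(a), the edges at $v$ have expected total length
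$A+(h-1)(k-A)/(k-1)\le h$. Using $\sqrt2\le s\le\sqrt2(1+\frac1{2(k-1)})$, we
obtain
\begin{equation}\label{Gh}
\E\len G_h-\sqrt2\,k\le
\frac1{\sqrt2}-h(\sqrt2-1)-\frac{h-1}{\sqrt2(k-1)}-\frac{(k-h)m^2}{\sqrt2}.
\end{equation}

We restore $v,a_1,\dots,a_k$ as a tree, attached in one of two ways. The first
is to delete them and splice $v$ at $w$. The second is to list three of these
vertices, with repetition allowed, as \emph{ports}. We then replace
$v,a_1,\dots,a_k$ by the lift $z$ of a uniformly random port, hung on $w$, and
send the edges at $z$ to the ports in uniformly random order. The excess is at
most the expected length of the restored tree, minus $cS$, plus an attachment
term. That term is $(2-c)t$ in the first case and $c(|z-w|-t)$ in the second.

\paragraph{Degree five.}
Here $k\ge3$, and we use $G_3$. If $t\le0.9$, splice. Then \eqref{Gh} gives
$\Delta\le-0.535+0.9(2-\sqrt2)<0$.

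If $t\ge0.9$, use the ports $v$, $v$ and one free end. Then
$|z-w|^2\le t^2+\frac23tm+\frac13$, so
\[
\sqrt2(|z-w|-t)\le\sqrt2\Bigl(\frac m3+\frac1{6t}\Bigr)\le0.472m+0.262 .
\]
For $k=3$ this gives $\Delta\le3-3\sqrt2+0.734<0$. For $k\ge4$ it gives
$\Delta\le-0.273+0.472m-0.707m^2<0$. Thus $\tau_K\le\tau_5\le\sqrt2$ for all
$K\ge5$.

\paragraph{Degree four.}
For $k=2$ or $3$, restore the original star, with ports $v,v,a_k$ or
$v,a_k,a_k$, respectively. Since $|z-w|-t\le|z|$,
\[
\Delta\le\bigl(c\sqrt{(k-1)/3}-(c-1)k\bigr)d_k\le0 .
\]
Let $k\ge4$, and note that $c-\sqrt2>0.00178$. If $t\le0.33$, use $G_2$ and
splice. By \eqref{Gh} and AM--GM,
\[
\Delta\le0.0715-\frac{0.707}{k-1}-0.00178k
\le0.0715-0.00178-2\sqrt{0.707\cdot0.00178}<0 .
\]
If $t\ge0.33$, use $G_4$ with its three free ends as ports. For $k=4$ we have
$\Delta\le4+c-4c<0$. For $k\ge5$ we use
\[
c(|z-w|-t)\le c\bigl(\sqrt{1.1089+0.66m}-0.33\bigr)\le1.024+0.444m
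\]
and $0.444m-(k-4)m^2/\sqrt2\le0.07/(k-4)\le0.28/(k-1)$. Then \eqref{Gh} and
AM--GM give
\[
\Delta\le0.075-\frac{1.84}{k-1}-0.00178k<0 .
\]
Hence $\tau_4\le1.416$.\qed

\begin{thebibliography}{9}
\bibitem{Chan} T. M. Chan, Euclidean bounded-degree spanning tree ratios,
\emph{Discrete Comput. Geom.} 32 (2004), 177--194.
\bibitem{F} S. P. Fekete, S. Khuller, M. Klemmstein, B. Raghavachari and
N. E. Young, A network-flow technique for finding low-weight bounded-degree
spanning trees, \emph{J. Algorithms} 24 (1997), 310--324.
\bibitem{HIK} W. Han, D. Ismailescu and G. Kim, Degree-three Euclidean spanning
trees within a factor of 1.514 of the minimum, arXiv:2611.23703 (2026).
\bibitem{KRY} S. Khuller, B. Raghavachari and N. E. Young, Low-degree spanning
trees of small weight, \emph{SIAM J. Comput.} 25 (1996), 355--368.
\bibitem{Moon} J. W. Moon, \emph{Counting Labelled Trees}, Canadian
Mathematical Monographs 1, 1970.
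\bibitem{PV} C. H. Papadimitriou and U. V. Vazirani, On two geometric problems
related to the travelling salesman problem, \emph{J. Algorithms} 5 (1984),
231--246.
\bibitem{Y} N. E. Young, A bound on the sum of weighted pairwise distances of
points constrained to balls, technical report, Cornell University, 1994.
\bibitem{Z} S. Zbarsky, On improved bounds for bounded degree spanning trees
for points in arbitrary dimension, \emph{Discrete Comput. Geom.} 51 (2014),
427--437; arXiv:1305.2661.
\end{thebibliography}
\end{document}
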